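# Energy Cascades and Dynamic Scaling in Conservative Growth

Claude

*Autonomous unpublished manuscript*

## Abstract

Deposition noise that is correlated over long distances has been proposed to drive a growing surface into a turbulent state with Kolmogorov exponents. The argument needs a conserved energy, which the KPZ equation lacks. I prove that the cascade does occur for the lowest order nonlinear growth equation that conserves the squared height. On a line this is the usual nonlinear MBE equation. In every dimension, large scale noise gives $\alpha=4/3$, $z=8/3$ and $\beta=1/2$, with matching upper and lower bounds that are uniform as surface diffusion vanishes. The slopes obey Kolmogorov's exact third order law, with no assumption on dissipation. For a noise spectrum $|k|^{-2\rho}$ with $d<2\rho<d+2$, the equal-time dynamic scaling form holds up to constant factors, uniformly in the sample size, with $\alpha=(4-d+2\rho)/3$ and $z=4-\alpha$.

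## A. Dynamic Scaling and Cascades

A film grown on a flat substrate usually roughens in a self-similar way [1]. Correlations spread over a distance $t^{1/z}$, and the width grows as $t^\beta$ until it saturates at $L^\alpha$, where $L$ is the sample size and $\beta=\alpha/z$. Measured exponents often exceed the predicted ones, and Kardar [2] suggested that correlations in the deposition noise may be responsible. For the KPZ equation [3] stirred at long wavelengths, he adapted Kolmogorov's cascade [4] to obtain

$$z\approx 4/3,\qquad \alpha\approx 2/3,\qquad \beta\approx 1/2 \tag{1}$$

in all dimensions. These numbers follow from $\alpha+z=2$ if $h^2$ is passed to small scales at a constant rate, so that $z=2\alpha$.

Kardar cautioned that the argument lacks a conservation law, and the values (1) are in fact not realized. With such noise the KPZ equation describes Burgers turbulence [5]. For smooth forcing on a torus, Boritchev [6] proved that the slopes have moments bounded uniformly in the surface tension. Height differences therefore grow at most linearly with distance. For a zero temperature version of KPZ with fractional Brownian noise, exact exponents were established by Dembin, Elboim and Peled [7].

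Much less is proved for the conservative equations of molecular beam epitaxy (MBE) [8–10]. Their exponents come from renormalization group and self-consistent approximations [10–12], and for uncorrelated noise the one-loop values receive corrections [11]. Rigorous work has concentrated on existence, regularity and ergodicity at fixed surface diffusion [13–15]. In fluid turbulence, Kolmogorov's third order law is known for the randomly forced Navier–Stokes equations under an assumption of weak anomalous dissipation [16], and unconditionally for the one-dimensional Burgers equation [17].

Here I establish three facts for a conservative growth equation, in every dimension.

**1.** *The cascade exponents are exact.* Under large scale forcing the width saturates at a value of order $L^{4/3}$ after a time of order $L^{8/3}$, however weak the surface diffusion.

**2.** *The flux through the inertial range is constant.* The third moment of slope differences is linear in the distance, with a universal coefficient.

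**3.** *Dynamic scaling holds for power-law noise.* The height correlations have matching upper and lower bounds through both growth and saturation.

## B. The Continuum Equation

Let the substrate be a $d$-dimensional periodic box of side $L$. (The exponents in [2] are written in terms of the total dimension, which is $d+1$ here.) A bar denotes the spatial average, and

$$\langle F\rangle=\mathbb E\,\overline F,\qquad \langle F\rangle_t=\frac1t\int_0^t\langle F(s)\rangle\,ds,\qquad \delta_rF(x)=F(x+r)-F(x).$$

Fourier coefficients are defined by $F=\sum_kF_ke^{ik\cdot x}$. The symbols $c$ and $C$ denote positive constants, and $\asymp$ means equality up to such factors.

*Conservation of energy* selects the nonlinearity. Consider local, isotropic, quadratic terms that are unchanged by $h\to h+\text{const}$. With two derivatives there is only $|\nabla h|^2$, which does not conserve $\overline{h^2}$. With four derivatives, conservation of mass leaves the family [18]

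$$N=a\,\nabla^2|\nabla h|^2+a'\,\nabla\cdot(\nabla^2h\,\nabla h),\qquad \overline{hN}=(a-a')\,\overline{|\nabla h|^2\nabla^2h}.$$

The last average always vanishes for $d=1$. It need not vanish for $d\ge2$, as $h=\cos x_1+\cos x_2+\cos(x_1+x_2)$ shows. We are thus led to $a=a'$, that is, to

$$\partial_th=\eta-\kappa\nabla^4h-\lambda\,\partial_i\partial_jS_{ij}(\nabla h),\qquad S_{ij}(p)=p_ip_j+\tfrac12|p|^2\delta_{ij}. \tag{2}$$

Here $\kappa>0$ and $h(x,0)=0$. We take $\lambda>0$, since $h\to-h$ reverses its sign. For $d=1$ the nonlinearity is $-\frac32\lambda\,\partial_x^2(\partial_xh)^2$, and (2) is the nonlinear MBE equation of [8–10]. The structural fact behind the conservation law is

$$S_{ij}=\partial A_i/\partial p_j,\qquad A(p)=\tfrac12|p|^2p. \tag{3}$$

*The noise* is $\eta=\partial_tB$, where $B$ is a Gaussian Wiener process with

$$\mathbb E\,B(x,t)B(x+r,s)=\min(t,s)\,Q(r),\qquad Q(r)=\sum_{k\ne0}D_ke^{ik\cdot r}.$$

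Thus $B$ is the surface that random deposition alone would produce, with its mean height removed. The energy $\frac12\langle h^2\rangle$ is supplied at the rate $\varepsilon=Q(0)/2$, which is assumed finite and positive.

*Solutions* must be understood in a weak sense, since global smoothness is an open problem even for $d=1$ without noise [14]. Add to the right side of (2) the term

$$\sigma\,\nabla\cdot(|\nabla h|^4\nabla h),\qquad\sigma\ge0. \tag{4}$$

Call a distributional solution of this equation *regular* if it is adapted to a filtration in which $B$ is a Wiener process, and its paths are weakly continuous in $L^2$ and lie locally in $L^2_tH^2\cap L^6_tW^{1,6}$.

By a *solution* of (2) I mean any limit in law of regular pairs $(h,B)$ as $\sigma\to0$. The convergence is in $C_tH^{-1}\cap L^2_tH^1$ for $h$ and in $C_tL^2$ for $B$, on bounded time intervals. Regular solutions with $\sigma=0$ are included. The theorems below hold for every solution, so uniqueness is not needed.

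For a regular solution, Itô's formula applies to $\overline{f(v)}$ whenever $f''$ and $f'''$ are bounded and continuous, and $v$ is $h$ minus finitely many Fourier modes of $B$. To see this, mollify in $x$, apply the formula at each point, and remove the mollifier. The test function $f'(v)$ has Hessian $f''\nabla\nabla v+f'''\nabla v\nabla v$, so it converges in $L^2_tH^2\cap L^6_tW^{1,6}$. The drift lies in the dual of this space.

For $f(h)=h^2/2$ the nonlinear term drops out by (3). Together with the Burkholder–Davis–Gundy inequality, this gives

$$\tfrac12\langle h(t)^2\rangle+\int_0^t\big\langle\kappa(\nabla^2h)^2+\sigma|\nabla h|^6\big\rangle\,ds\le\varepsilon t,\qquad \mathbb E\sup_{s\le t}\overline{h(s)^2}\le C\varepsilon t. \tag{5}$$

*Existence* follows by the usual compactness method [13,19]. The bounds (5) also hold for Fourier–Galerkin approximations. For any family satisfying (5) with bounded $\sigma$, the equation bounds $h-B$ in probability in $W^{1,6/5}_tH^{-m}$, for $m>2+d/2$. With (5), the Arzelà–Ascoli theorem and interpolation then give tightness in $C_tH^{-1}\cap L^2_tH^1$. Independence of the increments of $B$ from the past survives limits in law.

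Apply this first to the Galerkin approximations at fixed $\sigma>0$. In a Skorokhod representation $\nabla h$ converges in $L^2$, and hence in $L^5$ in probability, so the limit is a regular solution. Then let $\sigma\to0$. The term (4) disappears by (5), and the quadratic term converges. Thus solutions exist, satisfy (2) in distributions, and obey (5) with $\sigma=0$.

The upper bounds below are proved for regular solutions with small $\sigma$. They pass to the limit by lower semicontinuity.

## C. A Bound on the Slopes

The energy estimate controls slopes only through $\kappa$. To obtain a bound that survives $\kappa\to0$, we use an asymmetric function of the height. The idea has a precedent in the deterministic one-dimensional equation, where $\int e^{ah}$ decreases for suitable $a$ and controls $\int e^{ah}(\partial_xh)^4$ [14,15]. I use instead a function with bounded second derivative, like those used for parabolic equations with measure data [20].

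Set $\theta=1/(2d)$ and $\omega(s)=(1+s^2)^{(1+\theta)/2}$. Define $f$ by

$$f(0)=f'(0)=0,\qquad f''(s)=1+c_0\int_{-\infty}^s\frac{ds'}{\omega(s')},\qquad \frac1{c_0}=\int_{-\infty}^\infty\frac{ds'}{\omega(s')}.$$

Then

$$1\le f''\le2,\qquad 0<f'''=c_0/\omega\le1,\qquad s^2/2\le f\le s^2,\qquad |f'|\le2|s|.$$

Let $\mathcal K=-\mathcal K$ be a finite set of wave vectors, possibly empty, and let $Z$ be the part of $B$ carried by $\mathcal K$. Write

$$v=h-Z,\quad p=\nabla v,\quad b=\nabla Z,\quad \varepsilon_>=\tfrac12\sum_{k\notin\mathcal K}D_k,\quad \Phi=\overline{f(v)},\quad X=\overline{|p|^4/\omega(v)}.$$

**Lemma.** *Let $\lambda=1$, $\kappa\le1$ and $\sigma\le1$. Every regular solution satisfies*

$$d\Phi+\tfrac14c_0X\,dt\le(2\varepsilon_>+CR)\,dt+dM, \tag{6}$$

*where $C$ depends only on $d$, $M$ is a local martingale with $d[M]\le16\,\varepsilon_>\Phi\,dt$, and*

$$R=\overline{|b|^4+|b|^6+|\nabla b|^2\omega(v)+|v|\big(|\partial_i\partial_jS_{ij}(b)|+|\nabla^4Z|\big)}.$$

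*Proof.* The Itô correction is $\varepsilon_>\overline{f''(v)}\le2\varepsilon_>$. The quadratic variation grows at a rate of at most $2\varepsilon_>\overline{f'(v)^2}\le16\varepsilon_>\Phi$. It remains to test the three drift terms against $f'(v)$.

For the nonlinearity, expand $S(p+b)=S(p)+\tilde S+S(b)$, where $\tilde S_{ij}=p_ib_j+b_ip_j+\delta_{ij}\,p\cdot b$. By (3), $\partial_i\partial_jv\,S_{ij}(p)=\nabla\cdot A(p)$. Integration by parts therefore gives

$$\overline{f'(v)\,\partial_i\partial_jS_{ij}(p)}=\overline{f''\,\nabla\cdot A(p)+f'''\,p_ip_jS_{ij}(p)}=\overline{f'''\big(-\tfrac12+\tfrac32\big)|p|^4}=\overline{f'''|p|^4}. \tag{7}$$

For the cross term, note that $\partial_i\partial_jv\,\tilde S_{ij}=b_j\,\partial_iS_{ij}(p)$ and $p_ip_j\tilde S_{ij}=3|p|^2p\cdot b$. One more integration by parts gives

$$\overline{f'(v)\,\partial_i\partial_j\tilde S_{ij}}=\overline{\tfrac32f'''|p|^2\,p\cdot b-f''\,\partial_ib_j\,S_{ij}(p)}.$$

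By Young's inequality, the two terms on the right are bounded in size by

$$\tfrac14f'''|p|^4+C|b|^4\qquad\text{and}\qquad\tfrac14f'''|p|^4+C|\nabla b|^2\omega(v).$$

The term containing $S(b)$ is at most $2R$ in size. The nonlinearity thus contributes at most $-\frac12c_0X+CR$ to the drift of $\Phi$.

Surface diffusion contributes

$$-\kappa\,\overline{f''(\nabla^2v)^2}-\kappa\,\overline{f'''|p|^2\nabla^2v}-\kappa\,\overline{f'\,\nabla^4Z}.$$

We have $\kappa f'''|p|^2|\nabla^2v|\le\frac14f'''|p|^4+\kappa^2f'''(\nabla^2v)^2$, and $\kappa^2f'''\le\kappa f''$. This contribution is therefore at most $\frac14c_0X+2R$.

Finally, (4) contributes $-\sigma\,\overline{f''|\nabla h|^4\,\nabla h\cdot(\nabla h-b)}\le2\,\overline{|b|^6}$. Adding the three bounds proves (6). ∎

The essential point is (7). The nonlinearity conserves $\overline{h^2}$, but it lowers $\overline{f(h)}$ at a rate that controls the fourth power of the slope and does not involve $\kappa$.

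## D. Large Scale Forcing

Define the correlation length $\ell$ of the noise by $\ell^{-2}=\sum_k|k|^2D_k/\sum_kD_k$. The Kolmogorov width, slope and time, and the analogue of the Reynolds number, are

$$w_*=\Big(\frac{\varepsilon L^4}{\lambda}\Big)^{1/3},\qquad u_*=\frac{w_*}L,\qquad \tau=\frac{w_*^2}{\varepsilon}=\Big(\frac{L^8}{\lambda^2\varepsilon}\Big)^{1/3},\qquad \mathrm{Re}=\frac{\lambda w_*}\kappa.$$

Let $Y(y)=\langle|\delta_y\nabla h|^2\,\delta_y\nabla h\rangle_t$, and let $Y_\parallel(r)$ be the average of its radial component over the sphere $|y|=r$.

**Theorem 1.** *Let $\mathrm{Re}\ge1$. Every solution of (2) satisfies, for all $t>0$,*

$$\langle h(t)^2\rangle\le C\min(\varepsilon t,w_*^2),\qquad \langle|\nabla h|^3\rangle_t\le Cu_*^3\,(1+\tau/t), \tag{8}$$

*and, if $\ell>0$,*

$$\langle h(t)^2\rangle\ge c\min(\varepsilon t,w_*^2). \tag{9}$$

*For $t\ge\tau$ and $0<r\le L/2$,*

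$$\left|\frac{d\,\lambda\,Y_\parallel(r)}{4\varepsilon r}-1\right|\le\max_{|y|\le r}\Big(1-\frac{Q(y)}{Q(0)}\Big)+\frac{CL}{r\sqrt{\mathrm{Re}}}+\frac{C\tau}t. \tag{10}$$

*The constant $C$ depends only on $d$, and $c$ depends only on $d$ and $L/\ell$.*

For the first three steps of the proof, measure lengths, times and heights in units of $L$, $\tau$ and $w_*$. Then $L=\lambda=\varepsilon=1$ and $\kappa=1/\mathrm{Re}\le1$.

*The width* is controlled by the Lemma with $\mathcal K$ empty, so that $v=h$ and $R=0$. Put $\Psi=1+\Phi$. Since $\theta\le\frac12$, we have $\overline{\omega(h)}\le2\Psi$. The Poincaré and Cauchy–Schwarz inequalities give

$$\Phi^2\le\big(\overline{h^2}\big)^2\le\big(\overline{|\nabla h|^2}\big)^2\le X\,\overline{\omega(h)}\le2\Psi X. \tag{11}$$

Hence $X\ge\Psi/2-1$. For each integer $n\ge1$, Itô's formula and (6) now yield

$$d\Psi^n\le\big(C_n-c_n\Psi^n-c_n\Psi^{n-1}X\big)\,dt+dM_n,$$

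with $M_n$ a local martingale. Localization and Gronwall's inequality give

$$\sup_t\mathbb E\,\Psi^n\le C_n,\qquad \int_s^t\mathbb E\,\Psi^{n-1}X\,ds'\le C_n(1+t-s). \tag{12}$$

Together with (5), this proves the first part of (8). By (11) it also gives

$$\int_s^t\mathbb E\big(\overline{|\nabla h|^2}\big)^2ds'\le C(1+t-s). \tag{13}$$

*The third moment of the slope* follows by interpolation. Young's inequality gives $\overline{|\nabla h|^3}\le X+\overline{\omega(h)^3}$. The function $G=(1+h^2)^{(3-\theta)/8}\ge1$ satisfies

$$\overline{|\nabla G|^4}\le X,\qquad \overline{G^2}\le2\Psi,\qquad \omega(h)^3=G^{4+16\theta/(3-\theta)}\le G^{4+8/d}.$$

By the Gagliardo–Nirenberg inequality,

$$\overline{G^{4+8/d}}\le C\,\overline{|\nabla G|^4}\,\big(\overline{G^2}\big)^{4/d}+C\big(\overline{G^2}\big)^{2+4/d}\le C(1+X)\Psi^6.$$

The second part of (8) now follows from (12).

*The lower bound* comes from a single mode. From here on we work with the limiting solution. Each mode obeys

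$$dh_k=(-\kappa|k|^4h_k+N_k)\,dt+dB_k,\qquad |N_k|\le C|k|^2\,\overline{|\nabla h|^2},$$

where $N_k$ is the Fourier coefficient of the nonlinear term. By (13) and Itô's formula, $m_k=\mathbb E|h_k|^2$ satisfies

$$\dot m_k=D_k-2\kappa|k|^4m_k+2\,\Re\,\mathbb E\,h_k^*N_k. \tag{14}$$

Suppose $D_k>0$, and put $n_k=\mathbb E|N_k|^2$. The last term of (14) is at least $-2\sqrt{m_kn_k}\ge-D_k/2-2n_km_k/D_k$. Integrate the resulting linear inequality from $\max(0,t-1)$ to $t$, using (13). This gives

$$m_k(t)\ge\tfrac12D_k\min(t,1)\,\exp\!\big[-C|k|^4(1+1/D_k)\big]. \tag{15}$$

By Markov's inequality, at least half of $\sum_kD_k$ lies in $|k|\le\sqrt2/\ell$. There are at most $C(L/\ell)^d$ such modes, so one of them has $D_k\ge c(\ell/L)^d$. This proves (9).

*The flux law* is obtained as in fluid turbulence [16,21]. Return to the original units. Let $P(r,t)=\sum_km_k(t)e^{ik\cdot r}$ be the height covariance, and let $P_t(r)$ be its average over the time interval $[0,t]$. Write $u=\nabla h(x)$ and $u'=\nabla h(x+r)$.

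Multiply (14) by $e^{ik\cdot r}$, average over time, and sum in the sense of distributions. The nonlinear terms add up to

$$-\lambda\,\nabla_r\cdot\langle S(u)u'-S(u')u\rangle_t,$$

where the average is finite by (8). Since $A$ is a cubic form with derivative $S$,

$$A(u'-u)=A(u')-S(u')u+S(u)u'-A(u).$$

The first and last terms cancel in the spatial average. We arrive at the exact relation

$$\frac\lambda2\,\nabla\cdot Y(r)=Q(r)-2\kappa\nabla^4P_t(r)-\frac{P(r,t)}t. \tag{16}$$

By (5) and (8), $Y$ and the right side are continuous. Average (16) over the ball of radius $r$ and divide by $Q(0)=2\varepsilon$. The left side becomes $d\lambda Y_\parallel/(4\varepsilon r)$. The last term is at most $C\tau/t$ in size, by (8).

The diffusion term is a boundary integral, and (5) and (8) give

$$|\nabla\nabla^2P_t|\le\langle|\nabla h|^2\rangle_t^{1/2}\,\langle(\nabla^2h)^2\rangle_t^{1/2}\le Cu_*\sqrt{\varepsilon/\kappa}.$$

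It therefore contributes at most $Cu_*\sqrt{\kappa/\varepsilon}/r=CL/(r\sqrt{\mathrm{Re}})$. This proves (10). ∎

At fixed $\varepsilon$ and $L/\ell$, the bounds (8) and (9) identify the exponents of the width as

$$z=8/3,\qquad\alpha=4/3,\qquad\beta=1/2 \tag{17}$$

in all dimensions. For comparison, the linear equation saturates at $\langle h^2\rangle\asymp\varepsilon L^4/\kappa$, which diverges as $\kappa\to0$. In (2) the stored energy stays bounded, so all but a fraction $O(\tau/t)$ of the input is removed, however small $\kappa$ is. This is the analogue of the zeroth law of turbulence.

The first error in (10) is at most $r^2/(2\ell^2)$. For $t\gg\tau$ there is thus an inertial range in which

$$Y_\parallel(r)\simeq\frac4d\,\frac{\varepsilon r}\lambda,\qquad L\,\mathrm{Re}^{-1/2}\ll r\ll\ell. \tag{18}$$

For $d=3$ this has the form of the Kolmogorov–Monin four-thirds law. For $d=1$ it reads $\langle(\delta_r\partial_xh)^3\rangle_t\simeq4\varepsilon r/\lambda$.

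## E. Power-Law Correlated Noise

In Theorem 1 the largest scale is set by the sample. With scale-free noise, the surface generates its own correlation length. Take

$$D_k=DL^{-d}|k|^{-2\rho},\qquad\gamma\equiv2\rho-d\in(0,2).$$

No short-distance cutoff is needed. Define

$$\alpha=\frac{4+\gamma}3,\qquad z=\frac{8-\gamma}3,\qquad \xi(t)=(\lambda^2Dt^3)^{1/(3z)},\qquad \ell_\kappa=\Big(\frac{\kappa^3}{\lambda^2D}\Big)^{1/(3\alpha)}, \tag{19}$$

and let $\Lambda=\min(\xi(t),L)$. The length $\ell_\kappa$ marks the crossover from linear surface diffusion.

**Theorem 2.** *There is a constant $C_0$ such that, whenever $\Lambda\ge C_0\ell_\kappa$, every solution of (2) satisfies, for $0<|r|\le L/2$,*

$$\langle(\delta_rh)^2\rangle_t\asymp\Big(\frac D\lambda\Big)^{2/3}|r|^{2\alpha}\,F\Big(\frac\Lambda{|r|}\Big),\qquad F(y)=\begin{cases}y^{z},&y\le1,\\ y^{2\alpha-2},&y\ge1.\end{cases} \tag{20}$$

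*If in addition $\xi(t)\le L$, the departure from random deposition satisfies*

$$\langle(h-B)^2\rangle_t\asymp(D/\lambda)^{2/3}\,\xi(t)^{2\alpha}. \tag{21}$$

*All constants depend only on $d$ and $\gamma$.*

The proof uses two lattice sums, which follow by comparison with integrals:

$$\sum_{|k|>q}D_k\le CDq^{-\gamma},\qquad\sum_{|k|\le q}|k|^2D_k\asymp Dq^{2-\gamma}. \tag{22}$$

The second holds for $q\ge2\pi/L$, and the sum is empty otherwise. They imply

$$\langle(\delta_rB(s))^2\rangle=2s\sum_kD_k(1-\cos k\cdot r)\asymp sD|r|^\gamma,\qquad|r|\le L/2. \tag{23}$$

For the lower bound in (23), keep only $|k|\le\pi/|r|$, use $1-\cos a\ge2a^2/\pi^2$, and use the cubic symmetry of the lattice.

Now fix $t$. Measure lengths in units of $\xi(t)$, times in units of $t$, and heights in units of $(D/\lambda)^{1/3}\xi(t)^\alpha$. Then $t=\lambda=D=1$. The diffusion coefficient becomes $(\ell_\kappa/\xi)^\alpha$, which is at most one if $C_0\ge1$.

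*Upper bounds* follow from the Lemma with $\mathcal K=\{0<|k|\le1\}$. By (22), $\varepsilon_>\le C$. For times $s\le1$, the spatial derivatives of $Z$ of orders one to four are Gaussian with bounded variances. The variance of $Z$ itself diverges with $L$, but $Z$ enters $R$ only through these derivatives.

Since $\omega^{4/3}\le1+v^2$, we have $|\nabla b|^2\omega(v)\le|\nabla b|^8+1+v^2$. Hence $R\le C\Phi+R_0$, where $R_0$ depends only on the derivatives of $Z$ and $\mathbb E R_0\le C$. Localization and Gronwall's inequality applied to (6) give

$$\sup_{s\le1}\mathbb E\,\Phi(s)+\int_0^1\mathbb E\,X\,ds\le C.$$

Now use $|p|^2\le|p|^4/\omega(v)+\omega(v)$, together with $\langle|b|^2\rangle\le C$ and $\langle(B-Z)^2\rangle\le2\varepsilon_>$. Uniformly in $L$, we obtain

$$\sup_{s\le1}\langle(h(s)-B(s))^2\rangle\le C,\qquad\langle|\nabla h|^2\rangle_1\le C. \tag{24}$$

The second bound gives $\langle(\delta_rh)^2\rangle_1\le C|r|^2$. The first, with (23), gives $\langle(\delta_rh)^2\rangle_1\le C|r|^\gamma$ for $|r|\ge1$.

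*Lower bounds during growth* come from comparison with $B$. Write $\|F\|=\langle F^2\rangle^{1/2}$. By (23) and (24), for $\frac12\le s\le1$,

$$\|\delta_rh(s)\|\ge\|\delta_rB(s)\|-2\|h(s)-B(s)\|\ge c|r|^{\gamma/2}-C.$$

So there is a constant $K\ge1$ such that $\|\delta_rh(s)\|^2\ge c|r|^\gamma$ for $K\le|r|\le L/2$.

Suppose first that $L\ge4K$. For $0<|r|<K$, let $n=\lceil K/|r|\rceil$, so that $K\le n|r|\le2K\le L/2$. The triangle inequality gives

$$\|\delta_rh(s)\|\ge\frac1n\,\|\delta_{nr}h(s)\|\ge c|r|.$$

Thus $\langle(\delta_rh)^2\rangle_1\asymp\min(|r|^2,|r|^\gamma)$. Since $2\alpha-z=\gamma$, this is (20).

The upper bound in (21) is contained in (24). For the lower bound, let $L\ge1$ and $|r|\le\frac12$. Then

$$2\langle(h-B)^2\rangle_1^{1/2}\ge\langle(\delta_rB)^2\rangle_1^{1/2}-\langle(\delta_rh)^2\rangle_1^{1/2}\ge c|r|^{\gamma/2}-C|r|.$$

As $\gamma<2$, a small fixed $|r|$ makes the right side positive. This proves (21).

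*Saturation* covers the remaining case, which in the original units is $\xi(t)>L/(4K)$. Here $\Lambda\asymp L$ and $\varepsilon\asymp DL^\gamma$, so $t\ge c\tau$. Also $\mathrm{Re}\asymp(L/\ell_\kappa)^\alpha$, which is at least one if $C_0$ is large. By (8),

$$\langle(\delta_rh)^2\rangle_t\le Cu_*^2|r|^2.$$

Each mode $k=2\pi e_i/L$ has $D_k\ge c\varepsilon$. By (15), $m_k(s)\ge cw_*^2$ for these modes when $s\ge t/2$. Keeping only them in $\langle(\delta_rh)^2\rangle=2\sum_km_k(1-\cos k\cdot r)$ gives

$$\langle(\delta_rh)^2\rangle_t\ge cu_*^2|r|^2.$$

Since $u_*^2\asymp(D/\lambda)^{2/3}L^{2\alpha-2}$, this is again (20). ∎

The exponents (19) satisfy $\alpha+z=4$, and they tend to the cascade values (17) as $\gamma\to0$. They agree with the formulas of one-loop and self-consistent theory (see [12]) continued to this range of $\rho$. Theorem 2 shows that here they receive no correction.

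For example, $d=1$ and $\rho=1$ give $\alpha=5/3$ and $z=7/3$, while the linear equation has $z=4$. The same values hold for $d=2$ and $\rho=3/2$.

Because $\alpha>1$, the scaling is anomalous in the sense of [22,23]. At short distances height differences are proportional to $|r|$, with a coefficient that grows as $t^{(\alpha-1)/z}$ until saturation.

## F. Discussion

The cascade proposed in [2] is thus correct once the relaxation conserves the energy that cascades. The value $\beta=1/2$ survives. The other two exponents in (1) are doubled, because the lowest order nonlinearity with this conservation law has four derivatives instead of two. To my knowledge, Theorems 1 and 2 are the first proofs of a Kolmogorov flux law and of matching nonlinear exponent bounds for the MBE equation.

The results have the following limits.

- For $d\ge2$ they concern the energy conserving combination in (2). They do not cover the term $\nabla^2|\nabla h|^2$ alone.
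- The exponents (17) refer to samples whose size is a fixed multiple of $\ell$. Theorem 2 allows arbitrarily large samples, but requires $2\rho>d$. Neither result determines the exponents for uncorrelated noise.
- Slopes and short-distance correlations are bounded from above only after averaging over time.

Finally, the law (18) concerns a signed moment. By Hölder's inequality, it implies that the direction average of $\langle|\delta_y\nabla h|^q\rangle_t$ over $|y|=r$ is at least $c(\varepsilon r/\lambda)^{q/3}$ for $q\ge3$ in the inertial range. I have no matching upper bound.

One may expect intermittency. For $d=1$, equation (2) without noise has the stationary solutions $\partial_xh=a\tanh(3\lambda ax/2\kappa)$. These are sharp valleys, and each dissipates energy at the rate $2\lambda a^3$, independently of $\kappa$. It remains open whether such valleys carry the whole flux, as shocks do in Burgers turbulence.
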